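\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\nM}{\nabla_{\!M}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Vanishing viscosity limit for homogeneous solutions of stationary
Navier-Stokes equations without axisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yan described the vanishing viscosity limit of $(-1)$-homogeneous axisymmetric no-swirl solutions of the stationary Navier-Stokes equations. They asked whether, without symmetry, weak convergence to a smooth Euler flow implies smooth convergence. We prove that every smooth divergence free $(-1)$-homogeneous vector field is, near any ray on which it is not radial, the weak limit of uniformly bounded smooth homogeneous solutions of the unforced equations. Thus the answer is negative for every Euler flow, and locally the limit obeys no equation other than incompressibility. The same holds for stationary flows in the plane. On the other hand, if the tangential velocity and the radial vorticity stay bounded, the limit is an Euler flow, possibly with outward jets.
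\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the passage, as $\nu\to0^+$, from the stationary Navier-Stokes equations
\begin{equation}\label{NS}
-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0,
\end{equation}
to the stationary Euler equations
\begin{equation}\label{Euler}
u\cdot\nabla u+\nabla p=0,\qquad \dive u=0.
\end{equation}
A solution in a cone of $\R^3$ is called $(-1)$-homogeneous if $u$ and $p$ are homogeneous of degrees $-1$ and $-2$. We identify homogeneous functions with their restrictions to $\bS^2$, and speak of solutions on an open set $\Omega\subset\bS^2$.

The nonzero solutions on the whole sphere are those found by Landau \cite{Landau}. This was proved by Tian and Xin \cite{TX} under axisymmetry and by \v{S}ver\'ak \cite{Sv} in general. Li, Li and Yan \cite{LLY1,LLY2} classified the axisymmetric no-swirl solutions on the sphere without its poles, and determined their vanishing viscosity limits in \cite{LLY}. They found limits which solve (\ref{Euler}) on either side of a transition layer along a latitude circle. They also showed that in this class weak convergence to a nondegenerate Euler flow improves to $C^m_{loc}$ convergence \cite[Theorem 1.2]{LLY}, and asked whether the symmetry is needed.

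\medskip
\noindent\textbf{Question} (\cite[Question 1]{LLY}). Suppose that smooth $(-1)$-homogeneous solutions of (\ref{NS}) on $\Omega$ converge weakly in $L^2(\Omega)$, as $\nu\to0^+$, to a smooth solution of (\ref{Euler}). Must they converge in $C^m_{loc}(\Omega)$ for every $m$?
\medskip

If the limit is zero, concentration gives an easy counterexample. The Landau solutions with $u_r=2\nu\big(\frac{A^2-1}{(A-\cos\theta)^2}-1\big)$ and $A=1+\nu$ tend to $0$ in $L^2(\bS^2)$, while $u_r=4$ at the north pole. The substance of the question lies in nondegenerate limits. Behind it is the problem, listed as a central one in the survey \cite{LY}, of finding which limits occur at all. Our main result solves the local form of this problem for smooth limits.

\begin{thm}\label{thm1}
Let $\bar u$ be a smooth divergence free $(-1)$-homogeneous vector field on an open set $\Omega\subset\bS^2$, and let $x_0\in\Omega$ satisfy $\bar u(x_0)\times x_0\ne0$. Then there exist a neighborhood $\Omega'\subset\Omega$ of $x_0$, a number $\nu_0>0$, and smooth $(-1)$-homogeneous solutions $\{(u_\nu,p_\nu)\}_{0<\nu<\nu_0}$ of (\ref{NS}) on $\Omega'$, such that $\sup_\nu\|u_\nu\|_{L^\infty(\Omega')}<\infty$ and, as $\nu\to0^+$,
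\begin{equation}\label{eq1_1}
u_\nu\rightharpoonup\bar u\ \text{ in }L^2(\Omega'),\qquad \nu\int_{\Omega'}|\nabla u_\nu|^2\to0.
\end{equation}
Moreover,
\begin{equation}\label{eq1_2}
\liminf_{\nu\to0^+}\|u_\nu-\bar u\|_{L^2(O)}>0\quad\text{for every nonempty open }O\subset\Omega'.
\end{equation}
\end{thm}

The field $\bar u$ is not assumed to solve (\ref{Euler}), or to be analytic. A divergence free $(-1)$-homogeneous field which is radial on an open set vanishes there, see (\ref{eq2_1}). So the theorem applies somewhere to every $\bar u\not\equiv0$.

\begin{cor}
For every nonzero smooth $(-1)$-homogeneous solution of (\ref{Euler}) on $\Omega$, the Question has a negative answer on some open subset of $\Omega$. Even strong $L^2_{loc}$ convergence fails, for a uniformly bounded family.
\end{cor}

\begin{rmk}
An axisymmetric no-swirl field is determined by $U_\theta=u_\theta\sin\theta$. For the limits in \cite{LLY}, $U_\theta^2$ is a quadratic polynomial in $\cos\theta$. If the solutions $u_\nu$ need not be axisymmetric, every smooth nonvanishing $U_\theta$ occurs locally.
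\end{rmk}

The proof applies equally to plane flows.

\begin{thm}\label{thm2}
Let $\bar u$ be a smooth divergence free vector field near $x_0\in\R^2$, with $\bar u(x_0)\neq0$. Then there exist a neighborhood $\Omega'$ of $x_0$ and uniformly bounded smooth solutions $\{u_\nu\}_{0<\nu<\nu_0}$ of the two dimensional equations (\ref{NS}) in $\Omega'$ which satisfy (\ref{eq1_1}) and (\ref{eq1_2}).
\end{thm}

\begin{rmk}
Both theorems are local, and no boundary condition is prescribed. Some restriction on $\Omega'$ is necessary: by \cite{Sv}, a uniformly bounded family on all of $\bS^2$ tends to zero in $L^2$. We do not treat points where $\bar u$ is radial, nor general three dimensional fields.
\end{rmk}

The radial vorticity of the solutions in Theorem \ref{thm1} is unbounded as $\nu\to0^+$. The next theorem, which is much simpler, shows that the picture of \cite{LLY} survives without symmetry when this quantity is controlled. On $\bS^2$ write $u=v+fe_r$ with $v$ tangential, and let $\omega=e_r\cdot\curl u$ and $Jv=e_r\times v$. Axisymmetric no-swirl fields have $\omega=0$.

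\begin{thm}\label{thm3}
Let $\nu_j\to0^+$, and let $u_j=v_j+f_je_r$ be smooth $(-1)$-homogeneous solutions of (\ref{NS}) on $\Omega$ with $\nu=\nu_j$. Assume that $\{v_j\}$ is bounded in $L^\infty(\Omega)$ and $\{\omega_j\}$ is bounded in $L^2(\Omega)$. Then the negative parts of $f_j$ are bounded in $L^m_{loc}(\Omega)$ for every $m<\infty$. Along a subsequence, $v_j\to v$ in every $L^m_{loc}(\Omega)$, and $f_j$ converges weakly to a Radon measure $f$ with nonnegative singular part. For some $B\in H^1_{loc}(\Omega)$,
\begin{equation}\label{eq1_3}
\omega Jv+\nabla B=0,\qquad
\dive\dive\Big(v\otimes v-\frac12|v|^2I\Big)+\Delta B+2B=0,\qquad
\dive v+f=0,
\end{equation}
where the operators are those of $\bS^2$ and $\omega=\curl v$. On any open set where $v$ is smooth, $v+fe_r$ solves (\ref{Euler}) with $p=B-\frac12|v|^2$.
\end{thm}

\begin{rmk}
Suppose that $v$ is piecewise smooth and jumps across a smooth curve. Its component along the curve is continuous, since $\omega\in L^2$. By the second equation in (\ref{eq1_3}), so is the square of its normal component. Since the singular part of $f$ is nonnegative, the fluid enters the curve from both sides, at equal speeds. This is the transition layer of \cite{LLY}.
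\end{rmk}

DiPerna and Majda \cite{DM} gave time dependent shear flows whose weak limit does not solve the Euler equations. Convex integration gives flexibility results for weak solutions, see Choffrut and Sz\'ekelyhidi \cite{CS} for (\ref{Euler}) and Buckmaster and Vicol \cite{BV} for the time dependent Navier-Stokes equations. The solutions considered here are classical solutions of an elliptic system. Among such solutions, the explicit flows of Kovasznay \cite{Ko} can be scaled to converge weakly, but not strongly, to a uniform stream. In the direction of rigidity, Gui, Xie and Xu \cite{GXX} recently proved that a $C^2$ Euler flow, tangent to the boundary of a bounded simply connected plane domain, is a limit of solutions of (\ref{NS}) in $L^\infty_{loc}\cap H^1_{loc}$ only if its vorticity is constant. They left weak convergence for later study. We know of no earlier result in which the weak limit of smooth solutions of (\ref{NS}) is prescribed arbitrarily.

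Our solutions consist of thin streams running forward and backward along the streamlines of $\bar u$. A pressure gradient makes some of the backward streams turn around. The widths of these turning streams are free, and we choose them, by solving an Abel equation, so that the mean flow is $\bar u$. This idea comes from the treatment of trapped particles by Bernstein, Greene and Kruskal \cite{BGK}. For the description of thin flows by families of streams see Brenier \cite{Br2}, and for large amplitude oscillations with one phase see Cheverry \cite{Ch} and the references there. The vorticity is of size $\delta^{-1}$, where $\delta$ is the period, so the usual energy method for the linearized equations loses a factor exponential in $\delta^{-1}$. We obtain a right inverse which loses only a power. It rests on the second variation of the action, whose positivity for short times is classical \cite{Ar,Br1}. The classical argument needs a bounded Hessian of the pressure, which fails here. Incompressibility is used to absorb the singular term.

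The paper is arranged as follows. In Section \ref{sec2} we fix notation and prove Theorem \ref{thm3}. In Section \ref{sec3} we construct approximate solutions, and in Section \ref{sec4} we estimate the adjoint of the linearized operator. Theorem \ref{thm1} and Theorem \ref{thm2} are proved in Section \ref{sec5}. The appendix contains an elementary lemma on Goursat problems.

\section{Preliminary}\label{sec2}

We treat the two geometries together, using a parameter $\lambda\in\{0,1\}$. If $\lambda=1$, let $M=\bS^2$ and $e=e_r$, and say that a function or field has \emph{degree} $d$ if it is $d$-homogeneous. If $\lambda=0$, let $M=\{x_3=0\}$ and $e=e_3$, and let ``degree $d$'' mean ``independent of $x_3$'', for every $d$.

Functions of a given degree are identified with their restrictions to $M$. All integrals and norms are taken on $M$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_m$ for the $H^m$ norm. Operators of $M$ carry the subscript $M$, the covariant derivative along $v$ is $\nabla_v$, the tangential part of $W$ is $W_\tau$, and $J=e\times{}$.

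If $W$ has degree $d$, then on $M$
\begin{equation}\label{eq2_1}
\dive W=\dive_MW_\tau+\lambda(d+2)\,W\cdot e.
\end{equation}
In particular,
\begin{equation}\label{eq2_2}
\int\dive W=0\quad\text{if $W$ has degree $-2$ and compact support in $M$}.
\end{equation}
Let $u=v+fe$ have degree $-1$, let $p$ have degree $-2$, and let $\omega=\curl_Mv$. On $M$ we have $\curl u=\omega e-J\nM f$, and (\ref{NS}) takes the form (compare \cite{Sv})
\begin{equation}\label{eq2_3}
\left\{
\begin{aligned}
&\nabla_vv+\nM p=\nu\,(J\nM\omega+\lambda\nM f),\\
&v\cdot\nM f-\lambda(f^2+|v|^2+2p)=\nu\Delta_Mf,\\
&\dive_Mv+\lambda f=0.
\end{aligned}
\right.
\end{equation}
For $\lambda=0$ the first and last equations are the two dimensional Navier-Stokes equations.

\medskip
\noindent\emph{Proof of Theorem \ref{thm3}}: Here $\lambda=1$. We omit the subscripts $j$ and $M$, and work on a small disc in $\Omega$. Let $B=p+\frac12|v|^2-\nu f$ and $\Sigma=v\otimes v-\frac12|v|^2I$. Since $\nabla_vv=\omega Jv+\frac12\nabla|v|^2$, (\ref{eq2_3}) gives
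\begin{equation}\label{eq2_4}
\omega Jv+\nabla B=\nu J\nabla\omega,\qquad v\cdot\nabla f-\nu\Delta f=f^2+2\nu f+2B.
\end{equation}
Hence $\Delta B=-\dive(\omega Jv)$. Using $\dive\Sigma=\omega Jv-fv$ and $\dive(fv)=v\cdot\nabla f-f^2$, we obtain
\begin{equation}\label{eq2_5}
\dive\dive\Sigma+(\Delta+2)(B+\nu f)=0.
\end{equation}
Both $\nabla B$ and $\Delta B$ are bounded in $H^{-1}$. So $B$ minus its mean is bounded in $L^2$, and then in $H^1_{loc}$. Testing (\ref{eq2_5}) with a fixed function of integral one, and using $f=-\dive v$, shows that the mean is bounded too. Thus $B$ is bounded in $H^1_{loc}$, and in every $L^m_{loc}$.

Let $z=\max\{-f,0\}$, $m\ge2$, and $\psi=\zeta^{2m+2}$, where $\zeta$ is a cutoff function. Multiply the second equation in (\ref{eq2_4}) by $\psi z^{m-1}$ and integrate by parts. Since $\dive v=z$ where $z>0$, we have
\[
\Big(1-\frac1m\Big)\int\psi z^{m+1}\le\int z^m\Big(\frac{v\cdot\nabla\psi+\nu\Delta\psi}{m}+2\nu\psi\Big)+2\int\psi|B|z^{m-1}.
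\]
By Young's inequality $\int\psi z^{m+1}$ is bounded. As $\int\psi f=\int v\cdot\nabla\psi$, it follows that $f$ is bounded in $L^1_{loc}$.

Now $\dive v$ and $\curl v$ are bounded in $L^1_{loc}$, so the sequence $v$ is precompact in $L^1_{loc}$. Being bounded, it is precompact in every $L^m_{loc}$. Passing to the limit in (\ref{eq2_5}) and in the first equation of (\ref{eq2_4}) gives (\ref{eq1_3}). Where the limit $v$ is smooth, so are $f$ and $B$, and the above computations can be reversed with $\nu=0$. The theorem is proved.
\qed

\section{Approximate solutions}\label{sec3}

From now on $\bar u=\bar v+\bar fe$ is smooth, divergence free and of degree $-1$, and $\bar v(x_0)\ne0$. For Theorem \ref{thm2} we take $\bar f=0$. First integrals of $J\bar v$ and of $\bar v$ give coordinates $(s,n)$, centered at $x_0$, in which the metric of $M$ is $h^2ds^2+k^2dn^2$ and $\bar v=|\bar v|h^{-1}\partial_s$. Let $\kappa=h_n/h$. The condition $\dive\bar u=0$ reads
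\begin{equation}\label{eq3_1}
(k|\bar v|)_s+\lambda hk\bar f=0.
\end{equation}
Let $\T=\R/2\pi\mathbb Z$. In this section all functions are smooth for $(s,n)$ in a neighborhood of the origin, which will be reduced finitely many times. They may also depend on a variable in $\T$.

Let
\[
\nu=\delta^{14}.
\]
We look for solutions of the form
\begin{equation}\label{eq3_2}
v=h^{-1}(a\,\partial_s+\delta b\,\partial_n),\qquad p=q(s,n)+\delta\varpi,
\end{equation}
where $a,b,f,\varpi$ are functions of $(s,n,y)$, $y\in\T$, evaluated at $y=n/\delta$. The equations (\ref{eq2_3}) then become polynomial in $\delta$. Note that $\nabla_{e_1}e_1=-\kappa k^{-1}e_2$ for $e_1=h^{-1}\partial_s$ and $e_2=k^{-1}\partial_n$. With $X=a\partial_s+b\partial_y$, the terms of order $\delta^0$ are, up to positive factors,
\begin{equation}\label{eq3_3}
\left\{
\begin{aligned}
&Xa+q_s=0, && Xf-\lambda h(f^2+a^2+2q)=0,\\
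&(ka)_s+(kb)_y+\lambda hkf=0,\qquad && \varpi_y+q_n-\kappa a^2=0.
\end{aligned}
\right.
\end{equation}

We replace $y$ by another variable $\sigma\in\T$, and write $\av{\cdot}$ for the mean in $\sigma$. Given functions $a,c,\mu,\xi$ of $(s,n,\sigma)$ with
\begin{equation}\label{eq3_4}
\mu>0,\qquad\av\mu=k,
\end{equation}
set
\begin{equation}\label{eq3_5}
y=\frac1k\int_0^\sigma\mu\,d\sigma',\qquad X=a\partial_s+c\partial_\sigma,\qquad b=Xy,\qquad f=\frac\xi\mu.
\end{equation}
Then $\sigma\mapsto y$ is a diffeomorphism of $\T$, and $k\,ds\,dy=\mu\,ds\,d\sigma$. Define $R=\av{\mu a^2}$, $S=\av{\xi a}$, and
\begin{equation}\label{eq3_6}
\begin{aligned}
m_1&=Xa+q_s, & m_2&=(\mu a)_s+(\mu c)_\sigma+\lambda h\xi,\\
m_3&=(\xi a)_s+(\xi c)_\sigma-\lambda h(a^2+2q)\mu,\qquad & m_4&=kq_n-\kappa R.
\end{aligned}
\end{equation}
The left sides of the first three equations in (\ref{eq3_3}) are $m_1$, $(m_3-fm_2)/\mu$ and $km_2/\mu$. The mean in $y$ of the fourth is $m_4/k$, and its remaining part can be given any value by the choice of $\varpi$. Taking means in (\ref{eq3_6}), and using (\ref{eq3_4}), we find
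\begin{equation}\label{eq3_7}
\left\{
\begin{aligned}
R_s+kq_s+\lambda hS&=\av{\mu m_1+am_2},\\
S_s-\lambda h(R+2kq)&=\av{m_3},\\
kq_n-\kappa R&=m_4.
\end{aligned}
\right.
\end{equation}
The left sides form a closed linear system for $(R,S,q)$. In the unknowns $(R+kq,S,q)$ it has the form treated in Lemma \ref{lemA}. So it can be solved with any right sides, with $R+kq$ and $S$ given on $\{s=0\}$, and with $q$ given on $\{n=0\}$.

Fix a constant $E>2|\bar v(x_0)|^2$. Let $(R_0,S_0,q)$ solve (\ref{eq3_7}) with zero right sides and
\[
q(s,0)=-s,\qquad (R_0+kq)(0,n)=k(0,0)E,\qquad S_0(0,n)=0.
\]
Set
\begin{equation}\label{eq3_8}
\rho=\sqrt{2(E-q)},\qquad a=\rho\cos\sigma,\qquad c=-\rho_s\sin\sigma,\qquad B=q+\frac12a^2.
\end{equation}
Then $Xa=\rho\rho_s=-q_s$, so $m_1=0$ and $XB=0$. Also $a_s+c_\sigma=0$. Therefore, with $Z=(\mu,\xi)$,
\[
(m_2,m_3)=XZ-\mathcal AZ,\qquad \mathcal A=\lambda h\begin{pmatrix}0&-1\\2B&0\end{pmatrix}.
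\]
Let $\Lambda Z=(\av{\mu a},\av{\mu a^2},\av{\xi a})|_{s=0}$, which is a function of $n$. The next lemma says that the mean of a solution of this transport equation can be prescribed for all $s$.

\begin{lem}\label{lem3_1}
Let $g(s,n,\sigma)\in\R^2$, $\gamma(s,n)\in\R^2$ and $z(n)\in\R^3$ be given. Then there is a solution of
\begin{equation}\label{eq3_9}
XZ-\mathcal AZ=g,\qquad\av Z=\gamma,\qquad\Lambda Z=z.
\end{equation}
Moreover, if $Z^*\in C^\infty(\T,\R^2)$ satisfies the last two conditions at $s=n=0$, then $Z(0,0,\cdot)$ can be taken arbitrarily close to $Z^*$ in $C^0(\T)$.
\end{lem}

\begin{proof}
Such a $Z^*$ always exists, since $1,\cos\sigma,\cos^2\sigma$ are linearly independent. So it suffices to prove the second assertion. Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\emph{Step 1.} We solve the first equation. On the circle $\{s=n=0\}$ we have $B=E\cos^2\sigma$, and $a$ vanishes only at $\sigma_\pm=\pm\pi/2$. Near these two points $(a,B,n)$ are coordinates, in which $X=-q_s\partial_a$, with $q_s\ne0$. Let $Z^\pm$ be the local solutions there which equal $Z^*(\sigma_\pm)$ on $\{a=0\}$.

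At the other points of the circle $X$ is transversal to $\{s=0\}$. Near them let $Z^0$ be the solution with $Z^0|_{s=0}=Z^*+\psi d$. Here $d\in\R^2$, and $\psi(\sigma)$ is a fixed function of mean one supported in $\{|\sigma|<1\}$. Since $XB=0$, for small $\tau>0$ the function
\[
Z^1=\chi(B/\tau)Z^\pm+(1-\chi(B/\tau))Z^0
\]
solves $XZ^1-\mathcal AZ^1=g$ near the whole circle. On the circle, $Z^1-Z^*-\psi d$ is independent of $d$ and tends to zero uniformly as $\tau\to0$. So we can fix small $\tau$ and $d$ such that $Z^1(0,0,\cdot)$ is as close to $Z^*$ as we wish, and $\av{Z^1}=\gamma$ at the origin.

\emph{Step 2.} We correct the mean. Use $(q,n)$ as coordinates in place of $(s,n)$; the origin is $q=n=0$. For small $\epsilon>0$ and $q>-\epsilon$, $|n|<\epsilon$, let
\[
\tilde\gamma=\chi(q/\epsilon)\,(\gamma-\av{Z^1}).
\]
Since $\gamma-\av{Z^1}$ vanishes at the origin, $|\partial_q\tilde\gamma|\le C$ on $\{n=0\}$, with $C$ independent of $\epsilon$. Below $n$ is a smooth parameter, which we omit.

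Let $\mathcal F(a,B)$ be the matrix solution of $X\mathcal F=\mathcal A\mathcal F$ near $\sigma_+$ with $\mathcal F(0,B)=I$. If $W(B)$ is smooth and vanishes for $B\ge2\epsilon$, then for $|q|<\epsilon$
\[
Z^2=2\pi\sqrt{2(E-B)}\;\mathcal F(a,B)\,W(B)
\]
is supported in $\{a^2\le6\epsilon\}$. Extended by zero to the other values of $\sigma$, it solves $XZ^2=\mathcal AZ^2$. Since $|\partial_\sigma a|=\sqrt{2(E-B)}$,
\[
\av{Z^2}(q)=\int_\R\mathcal F(a,q+a^2/2)\,W(q+a^2/2)\,da.
\]
For functions vanishing on $[2\epsilon,\infty)$ define $\mathcal I\varphi(q)=\int_\R\varphi(q+t^2/2)\,dt$. Polar coordinates give $\mathcal I^2\varphi(q)=2\pi\int_q^\infty\varphi$, so $\mathcal I$ is injective. They also give
\[
\mathcal I\av{Z^2}(q)=\int_q^{3\epsilon}\mathcal K(q,B)W(B)\,dB,\qquad
\mathcal K(q,B)=\int_0^{2\pi}\mathcal F\big(\sqrt{2(B-q)}\cos\alpha,B\big)\,d\alpha.
\]
A smooth even function of $r$ is a smooth function of $r^2$, with smooth dependence on parameters \cite{Wh}. So $\mathcal K$ is smooth on $\{B\ge q\}$, and $\mathcal K(q,q)=2\pi I$. Hence $\av{Z^2}=\tilde\gamma$ is equivalent to the Volterra equation
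\[
2\pi W(q)-\int_q^{3\epsilon}\partial_q\mathcal K(q,B)\,W(B)\,dB=-\mathcal I(\partial_q\tilde\gamma)(q).
\]
The right side is smooth, vanishes for $q\ge2\epsilon$, and is $O(\sqrt\epsilon)$ on $\{n=0\}$. The unique solution $W$ has the same three properties. Thus, for small $\epsilon$, $Z^1+Z^2$ satisfies the first two conditions in (\ref{eq3_9}) near the origin, and is close to $Z^*$ on the circle.

\emph{Step 3.} We correct $\Lambda Z$. By Steps 1 and 2 with $g=0$ and $\gamma=0$, we can fix, once for all, three solutions $Z_1,Z_2,Z_3$ of $XZ=\mathcal AZ$, $\av Z=0$, whose images under $\Lambda$ are linearly independent at $n=0$. There are then unique functions $d_i(n)$ for which $Z=Z^1+Z^2+\sum d_iZ_i$ satisfies $\Lambda Z=z$. The first two conditions are unaffected, since $Xn=0$. Finally, $|d_i(0)|\le C\|(Z^1+Z^2)(0,0,\cdot)-Z^*\|_{C^0}$. The lemma is proved.
\end{proof}

\begin{lem}\label{lem3_2}
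System (\ref{eq3_3}) has a solution with the following properties.

(i) The means of $a$ and $f$ in $y$ are $|\bar v|$ and $\bar f$. Moreover $q_s<0$, and $a(s,n,\cdot)$ is not constant for any $(s,n)$.

(ii) The linearization of (\ref{eq3_3}) at this solution is solvable for arbitrary right sides.
\end{lem}

\begin{proof}
(i) Take $q,a,c$ as in (\ref{eq3_8}). Apply Lemma \ref{lem3_1} with
\[
g=0,\qquad\gamma=(k,k\bar f),\qquad z=(k|\bar v|,R_0,S_0)|_{s=0},\qquad
Z^*=k\Big(1+\frac{2|\bar v|}{\rho}\cos\sigma,\ \bar f\Big)\Big|_{s=n=0}.
\]
At the origin $\rho^2=2E$, $R_0=kE$ and $S_0=0$, so $Z^*$ satisfies the required conditions. Its first component is positive, since $\rho>2|\bar v|$. We obtain $(\mu,\xi)$ satisfying (\ref{eq3_4}) and $m_2=m_3=0$.

The pairs $(R,S)$ and $(R_0,S_0)$ solve the same linear ordinary differential equations in $s$, namely the first two in (\ref{eq3_7}), and agree at $s=0$. So they coincide, and $m_4=0$. Thus (\ref{eq3_5}), with a suitable $\varpi$, solves (\ref{eq3_3}). The mean of $f$ in $y$ is $\av\xi/k=\bar f$. That of $a$ is $\av{\mu a}/k$. Since $\av{\mu a}_s=-\lambda hk\bar f$, it equals $|\bar v|$ by (\ref{eq3_1}).

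(ii) Let $g_1,g_2,g_3$ be functions of $(s,n,\sigma)$, and $g_4$ a function of $(s,n)$. We first find a variation $(a',Z',q')$, with $c$ fixed and $\av{\mu'}=0$, under which $m_i$ has variation $g_i$.

Let $(R',S',q')$ solve (\ref{eq3_7}) with right sides $\av{\mu g_1+ag_2}$, $\av{g_3}$ and $g_4$. Next solve
\[
Xa'+a_sa'=g_1-q'_s.
\]
This is possible by Step 1 of the previous proof, which applies to any linear equation with principal part $X$. By Lemma \ref{lem3_1}, there exists $Z'=(\mu',\xi')$ with
\[
XZ'-\mathcal AZ'=(g_2,g_3)-(a'Z)_s+\big(0,\,2\lambda h\mu(aa'+q')\big),\qquad\av{Z'}=0,
\]
such that on $\{s=0\}$
\begin{equation}\label{eq3_10}
\av{\mu'a^2+2\mu aa'}=R',\qquad\av{\xi'a+\xi a'}=S'.
\end{equation}
The variations of $m_1,m_2,m_3$ are then $g_1,g_2,g_3$. Linearizing the first two identities in (\ref{eq3_7}), we see that the two sides of (\ref{eq3_10}) solve the same ordinary differential equations in $s$. So (\ref{eq3_10}) holds for all $s$, and the variation of $m_4$ is $kq'_n-\kappa R'=g_4$.

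For small $t$, the functions $(a+ta',c,Z+tZ',q+tq')$ satisfy (\ref{eq3_4}). By (\ref{eq3_5}) they define functions of $(s,n,y)$ which depend smoothly on $t$. Since all $m_i$ vanish at $t=0$, the derivative at $t=0$ solves the first three linearized equations of (\ref{eq3_3}) with right sides $g_1$, $(g_3-fg_2)/\mu$ and $kg_2/\mu$. It solves the mean of the fourth with right side $g_4/k$. These right sides are arbitrary, and the variation of $\varpi$ takes care of the rest of the fourth equation. The lemma is proved.
\end{proof}

Let $\cO$ denote the class of functions $\varphi(s,n)$, depending on $\delta$, such that $\partial_s^i(\delta\partial_n)^j\varphi$ is bounded uniformly in $\delta$ for all $i,j\ge0$. In the next lemma, and in the rest of the paper, $a,b,f$ denote functions in $\cO$.

\begin{lem}\label{lem3_3}
On a fixed neighborhood $Q$ of $x_0$, for small $\delta$, there exist $U=v+fe$ of degree $-1$ and $P$ of degree $-2$ with the following properties.

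(i) $v=h^{-1}(a\partial_s+\delta b\partial_n)$, where $a,b,f,P\in\cO$, and $\partial_nP-\kappa a^2\in\delta\,\cO$.

(ii) $v\cdot\nM a\ge c_0$ for a constant $c_0>0$.

(iii) $\dive U=0$, and $\mathcal R:=-\nu\Delta U+U\cdot\nabla U+\nabla P$ satisfies $\|\mathcal R\|_{C^1(Q)}\le C\delta^{100}$.

(iv) $U\rightharpoonup\bar u$ in $L^2(Q)$ as $\delta\to0$, and $\liminf\|v-\bar v\|_{L^2(O)}>0$ for every nonempty open $O\subset Q$.
\end{lem}

\begin{proof}
In (\ref{eq3_2}) take $(a,b,f,q,\varpi)=\sum_{j=0}^{100}\delta^j\mathcal X_j$, where $\mathcal X_0$ is given by Lemma \ref{lem3_2}. For $j\geq1$, the coefficient of $\delta^j$ in (\ref{eq2_3}) is the linearization of (\ref{eq3_3}) applied to $\mathcal X_j$, plus an expression in $\mathcal X_0,\dots,\mathcal X_{j-1}$. By Lemma \ref{lem3_2} (ii) we can make it vanish for $j\le100$. The errors then belong to $\delta^{101}\cO$.

To make the divergence vanish, subtract from $a$ the function $k^{-1}\int_0^shk(\dive_Mv+\lambda f)\,ds'$. It belongs to $\delta^{101}\cO$, so the other errors stay in this class. This proves (iii). Properties (i) and (ii) follow from the last and the first equation in (\ref{eq3_3}), and from $q_s<0$. A smooth function $\varphi(s,n,n/\delta)$ converges weakly to the mean of $\varphi$ in $y$. Applying this to the leading terms of $a$, $f$ and $(a-|\bar v|)^2$, we obtain (iv) from Lemma \ref{lem3_2} (i).
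\end{proof}

\section{Estimates for the adjoint operator}\label{sec4}

Let $U$ be given by Lemma \ref{lem3_3}, and let $Q_\eta=\{|s|<\eta^3,\ |n|<\eta^3\}\subset Q$. In this section $\eta$ is sufficiently small, $\delta$ is sufficiently small depending on $\eta$, and $C$ denotes constants independent of both. Write $D=U\cdot\nabla$. On functions of degree $0$,
\[
D=v\cdot\nM=h^{-1}(a\,\partial_s+b\,\delta\partial_n).
\]
For such functions we set $T=D+\nu\Delta_M$.

\begin{lem}\label{lem4_1}
For $\zeta\in C_c^\infty(Q_\eta)$,
\begin{equation}\label{eq4_1}
\|\zeta\|\le C\eta\|D\zeta\|,\qquad\|\zeta\|\le C\eta\|T\zeta\|,\qquad\nu^{1/2}\|\zeta\|_1\le C\|T\zeta\|.
\end{equation}
Moreover, let $\mathcal B$ be a given square matrix with entries in $\cO$. Then for vector valued $\zeta\in C_c^\infty(Q_\eta)$,
\begin{equation}\label{eq4_2}
\|\zeta\|_1+\nu^{1/2}\|\zeta\|_2\le C\delta^{-1}\|T\zeta-\mathcal B\zeta\|_1,
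\end{equation}
where $C$ and the smallness of $\eta$ depend also on the bounds for $\mathcal B$.
\end{lem}

\begin{proof}
Let
\[
m=C_1\eta+\eta\arctan(a/\eta)+\eta^{-2}sa,
\]
with $C_1$ so large that $\eta\le m\le C\eta$ in $Q_\eta$. Since $c_0\le Da\le C$ and $Ds=a/h$,
\[
Dm=\frac{Da}{1+a^2/\eta^2}+\frac{a^2}{h\eta^2}+\frac{s\,Da}{\eta^2}\ge\frac1C\qquad\text{in }Q_\eta.
\]
For $\epsilon\in\{0,\nu\}$, integration by parts gives
\[
-\int m\zeta\,(D+\epsilon\Delta_M)\zeta=\frac12\int(Dm-\lambda fm-\epsilon\Delta_Mm)\zeta^2+\epsilon\int m|\nM\zeta|^2.
\]
Here $|fm|\le C\eta$, and $\nu\Delta_Mm=O(\nu\delta^{-2})$ for fixed $\eta$. Therefore
\[
\|\zeta\|^2+\epsilon\eta\|\nM\zeta\|^2\le C\eta\|\zeta\|\,\|(D+\epsilon\Delta_M)\zeta\|,
\]
which implies (\ref{eq4_1}).

Next let $Y=(\zeta,\partial_s\zeta,\delta\partial_n\zeta)$. The commutators of $D$ with $\partial_s$ and $\delta\partial_n$ are combinations of $\partial_s$ and $\delta\partial_n$ with bounded coefficients. Hence
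\[
\|TY\|\le C\big(\|Y\|+\nu\|\zeta\|_2+\|T\zeta-\mathcal B\zeta\|_1\big).
\]
By (\ref{eq4_1}), $\|Y\|\le C\eta\|TY\|$ and
\[
\|\zeta\|_1+\nu^{1/2}\|\zeta\|_2\le C\delta^{-1}(\|Y\|+\nu^{1/2}\|Y\|_1)\le C\delta^{-1}\|TY\|.
\]
Since $\eta$ and $\nu^{1/2}\delta^{-1}$ are small, we obtain $\|TY\|\le C\|T\zeta-\mathcal B\zeta\|_1$, and (\ref{eq4_2}) follows.
\end{proof}

We call $(\Phi,\Pi)$ a \emph{test pair} if $\Phi$ is a divergence free field of degree $0$, $\Pi$ is a function of degree $-1$, and both are smooth and compactly supported in $Q_\eta$. Write $\Phi=\phi+\beta e$ and $\phi=\phi^s\partial_s+\phi^n\partial_n$ on $M$. By (\ref{eq2_1}),
\begin{equation}\label{eq4_3}
\dive_M\phi=-2\lambda\beta,\qquad\text{so}\qquad|\partial_s\phi^s+\partial_n\phi^n|\le C|\Phi|.
\end{equation}
Using Cartesian components and the summation convention, define the fields of degree $-2$
\[
G^0_i=-D\Phi_i+\Phi_j\partial_iU_j+\partial_i\Pi,\qquad G=G^0-\nu\Delta\Phi.
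\]

\begin{lem}\label{lem4_2}
For every test pair, $\|\Phi\|\le C\delta^{-1}\|G^0\|$.
\end{lem}

\begin{proof}
Let $A=DU=-\nabla P+\nu\Delta U+\mathcal R$. Using $D\partial_i=\partial_iD-\partial_iU_j\,\partial_j$, we find
\begin{equation}\label{eq4_4}
DG^0_i+G^0_j\partial_iU_j=-D^2\Phi_i+\Phi_j\partial_iA_j+\partial_iD\Pi.
\end{equation}
By Lemma \ref{lem3_3}, $\nu\Delta U+\mathcal R$ is bounded in $C^1$. All derivatives of $P$ in $(s,n)$ of order at most two are bounded, except for $\partial_n^2P=\partial_n(\kappa a^2)+O(1)$. Therefore
\begin{equation}\label{eq4_5}
|A|+|\partial_iA_j-\partial_jA_i|\le C,\qquad
\Phi_i\Phi_j\partial_iA_j=-\partial_n(\kappa a^2)(\phi^n)^2+O(|\Phi|^2).
\end{equation}
Let $N=\|\Phi\|+\|D\Phi\|$. We write $\approx$ for equality up to an error at most $C\|\Phi\|N$.

\medskip
\noindent\textbf{Claim}: $\int\Phi_i\Phi_j\partial_iA_j\approx0$.

\noindent\emph{Proof of the Claim}: Let $\tilde\kappa=hk\kappa$. We use (\ref{eq4_5}), (\ref{eq4_3}), the boundedness of $\delta\partial_n(ab)$ and $\partial_s(ab)$, and
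\[
|a\,\partial_s\phi^s+\delta b\,\partial_n\phi^s|\le C(|\Phi|+|D\Phi|).
\]
With the double integrals taken in $ds\,dn$, we obtain
\[
\begin{aligned}
\int\Phi_i\Phi_j\partial_iA_j
&\approx2\iint\tilde\kappa a^2\phi^n\partial_n\phi^n
\approx-2\iint\tilde\kappa a^2\phi^n\partial_s\phi^s
\approx2\delta\iint\tilde\kappa ab\,\phi^n\partial_n\phi^s\\
&\approx-2\delta\iint\tilde\kappa ab\,\phi^s\partial_n\phi^n
\approx2\delta\iint\tilde\kappa ab\,\phi^s\partial_s\phi^s\approx0.
\end{aligned}
\]
The first, fourth and sixth steps are integrations by parts. The claim is proved.

\medskip
By solving a Poisson equation on a fixed disc containing $Q_\eta$, we find a tangent field $Y$ on this disc with $\dive_MY=\lambda\beta$ and $\|Y\|_1\le C\|\Phi\|$. Extend $Y$, and $\Psi:=\Phi-Y$, from $M$ as fields of degree $1$. By (\ref{eq2_1}) and (\ref{eq4_3}), $\dive\Psi=-2\lambda\beta-\lambda\beta+3\lambda\beta=0$.

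Multiply (\ref{eq4_4}) by $\Psi_i$ and integrate. The fields $(G^0\cdot\Psi)U$, $(D\Phi\cdot\Psi)U$ and $(D\Pi)\Psi$ have degree $-2$ and compact support. So (\ref{eq2_2}) gives
\begin{equation}\label{eq4_6}
\int G^0\cdot(\Psi\cdot\nabla U-D\Psi)=\int D\Phi\cdot D\Psi+\int\Phi_i\Phi_j\partial_iA_j-\int Y_i\Phi_j\partial_iA_j.
\end{equation}
Since $\|D\Psi-D\Phi\|\le C\|\Phi\|$, we have $\int D\Phi\cdot D\Psi\approx\|D\Phi\|^2$. By (\ref{eq4_5}), and (\ref{eq2_2}) applied to $(A\cdot Y)\Phi$,
\[
\int Y_i\Phi_j\partial_iA_j\approx\int Y_i\Phi_j\partial_jA_i=-\int A_i\Phi_j\partial_jY_i\approx0.
\]
The left side of (\ref{eq4_6}) is at most $C\delta^{-1}\|G^0\|N$. With the Claim, we arrive at
\[
N^2\le CN\big(\|\Phi\|+\delta^{-1}\|G^0\|\big).
\]
By (\ref{eq4_1}), applied to the Cartesian components of $\Phi$, we have $\|\Phi\|\le C\eta N$. For small $\eta$ this yields $N\le C\delta^{-1}\|G^0\|$. The lemma is proved.
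\end{proof}

The next lemma shows that the viscous term does not destroy this estimate.

\begin{lem}\label{lem4_3}
For every test pair, $\|\Phi\|\le C\delta^{-1}\|G\|_1$.
\end{lem}

\begin{proof}
Let $L=\|\Phi\|+\|G\|_1$. We first prove
\begin{equation}\label{eq4_7}
\nu^{1/2}\|\Phi\|_2\le C\delta^{-5}L.
\end{equation}
The field
\[
K:=\nu\Delta\Phi+D\Phi-\Phi\cdot\nabla U=\nabla\Pi+\Phi\times\curl U-G
\]
is divergence free by its first expression, and has degree $-2$. By (\ref{eq2_1}), with $\omega=\curl_Mv$,
\begin{equation}\label{eq4_8}
\dive_MK_\tau=0,\qquad K_\tau=\nM\Pi-\omega J\phi+\beta\nM f-G_\tau.
\end{equation}
Note that $|\omega|+|\nM f|\le C\delta^{-1}$ and $|\nM\omega|\le C\delta^{-2}$. Multiplying (\ref{eq4_8}) by $\nM\Pi$ and integrating, we obtain $\|\Pi\|_1\le C\delta^{-1}L$.

The normal component of the definition of $G$ is
\[
T\beta+\lambda(f+2\nu)\beta=-\lambda\Pi-G\cdot e.
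\]
For $\lambda=1$ this follows from $x\cdot\Delta\Phi=\Delta(x\cdot\Phi)$, $x\cdot D\Phi=D(x\cdot\Phi)-U\cdot\Phi$ and $x\cdot\nabla U=-U$. So by (\ref{eq4_2}),
\begin{equation}\label{eq4_9}
\|\beta\|_1+\nu^{1/2}\|\beta\|_2\le C\delta^{-2}L.
\end{equation}

Next take $\curl_M$ in (\ref{eq4_8}). No derivative of $\phi$ appears, because
\[
\curl_M(\omega J\phi)=\dive_M(\omega\phi)=\phi\cdot\nM\omega-2\lambda\omega\beta.
\]
As $K_\tau$ is divergence free and compactly supported,
\[
\|K_\tau\|_1\le C\|\curl_MK_\tau\|\le C\big(\delta^{-2}\|\Phi\|+\delta^{-1}\|\beta\|_1+\|G\|_1\big)\le C\delta^{-3}L.
\]
On the other hand, by the definition of $K$, the coordinate components of $K_\tau$ are
\[
K^i=T\phi^i-\phi^s\partial_sv^i-\phi^n\partial_nv^i+\lambda(2\beta v^i-f\phi^i)+\nu\ell^i(\Phi),\qquad i\in\{s,n\}.
\]
Here $v^s=a/h$, $v^n=\delta b/h$, and $\ell^i$ are first order operators with smooth coefficients independent of $\delta$. Let $\zeta=(\phi^s,\phi^n/\delta)$, and divide the equation for $i=n$ by $\delta$. The matrix
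\[
\mathcal B=\begin{pmatrix}\partial_s(a/h)&\delta\partial_n(a/h)\\ \partial_s(b/h)&\delta\partial_n(b/h)\end{pmatrix}+\lambda fI
\]
has entries in $\cO$, and
\[
\|T\zeta-\mathcal B\zeta\|_1\le C\delta^{-1}\big(\|K_\tau\|_1+\|\beta v\|_1+\nu\|\Phi\|_2\big)\le C\delta^{-4}L+C\delta^{-1}\nu\|\Phi\|_2.
\]
By (\ref{eq4_2}) and (\ref{eq4_9}), $\nu^{1/2}\|\Phi\|_2\le C\delta^{-5}L+C\delta^{-2}\nu\|\Phi\|_2$. Since $\nu^{1/2}=\delta^7$, the last term can be absorbed, and (\ref{eq4_7}) is proved.

Finally, by Lemma \ref{lem4_2} and (\ref{eq4_7}),
\[
\|\Phi\|\le C\delta^{-1}\big(\|G\|+\nu\|\Phi\|_2\big)\le C\delta^{-1}\|G\|+C\delta\big(\|\Phi\|+\|G\|_1\big).
\]
The lemma follows for small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec5}

Fix $\eta$ so that Lemma \ref{lem4_3} holds for all small $\delta$, and let
\[
\Omega'=\{|s|<\eta^3/2,\ |n|<\eta^3/2\}.
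\]
From now on $C$ may depend on $\eta$.

\begin{lem}\label{lem5_1}
There is a linear map $\mathcal S:L^2(\Omega',\R^3)\to H^2(\Omega',\R^3)$, of norm at most $C\delta^{-46}$, with the following property. If $F$ is given degree $-3$ and $w=\mathcal SF$ is given degree $-1$, then for some $p'$ of degree $-2$,
\begin{equation}\label{eq5_1}
-\nu\Delta w+U\cdot\nabla w+w\cdot\nabla U+\nabla p'=F,\qquad\dive w=0\qquad\text{on }\Omega'.
\end{equation}
\end{lem}

\begin{proof}
Extend $F$ by zero to $Q_\eta$. The fields $G$ which arise from test pairs form a subspace of $H^1_0(Q_\eta,\R^3)$. By Lemma \ref{lem4_3}, the functional $G\mapsto\int F\cdot\Phi$ is well defined on this subspace, and has norm at most $C\delta^{-1}\|F\|$. Extend it by continuity to the closure, and by zero to the orthogonal complement. This defines $w\in H^{-1}(Q_\eta,\R^3)$, depending linearly on $F$, with
\[
\|w\|_{-1}\le C\delta^{-1}\|F\|,\qquad\int w\cdot G=\int F\cdot\Phi\quad\text{for all test pairs},
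\]
where the first integral denotes the duality.

Regard $w$ as a distribution of degree $-1$. Taking $\Phi=0$ and using (\ref{eq2_2}), we get $\dive w=0$. Taking $\Pi=0$, we see that the distribution of degree $-3$
\[
W=-\nu\Delta w+U\cdot\nabla w+w\cdot\nabla U-F
\]
annihilates every $\Phi$ occurring in a test pair. If $\lambda=0$, this means that $W\cdot e=0$ and that $W_\tau$ is a gradient. If $\lambda=1$, then $\phi$ is arbitrary and $\beta=-\frac12\dive_M\phi$. Hence $W_\tau=-\frac12\nM(W\cdot e)$, that is, $W=-\nabla p'$, where $p'$ has degree $-2$ and equals $\frac12W\cdot e$ on $M$. In both cases (\ref{eq5_1}) holds on $Q_\eta$ in the sense of distributions.

Applying $\curl\curl$, we obtain
\[
\nu\Delta^2w=\curl\curl\big(F-\dive(U\otimes w+w\otimes U)\big).
\]
Multiplication by $U$ has norm at most $C\delta^{-1}$ on $H^j$ for $j=-1,0,1$. So for these $j$, and concentric squares $Q''\Subset Q'\subset Q_\eta$, the interior estimates for $\Delta^2$ give
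\[
\|w\|_{H^{j+1}(Q'')}\le C\nu^{-1}\big(\|F\|+\delta^{-1}\|w\|_{H^j(Q')}\big).
\]
Three applications yield $\|w\|_{H^2(\Omega')}\le C(\nu\delta)^{-3}\delta^{-1}\|F\|=C\delta^{-46}\|F\|$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}: For small $\nu$ let $\delta=\nu^{1/14}$. By Lemma \ref{lem5_1}, the pair $u_\nu=U+\mathcal SF$, $p_\nu=P+p'$ solves (\ref{NS}) on $\Omega'$ provided that
\begin{equation}\label{eq5_2}
F=-\mathcal R-(\mathcal SF)\cdot\nabla(\mathcal SF).
\end{equation}
Since $H^2(\Omega')\subset L^\infty(\Omega')$,
\[
\|(\mathcal SF_1)\cdot\nabla(\mathcal SF_2)\|\le C\delta^{-92}\|F_1\|\,\|F_2\|.
\]
By Lemma \ref{lem3_3}, $\|\mathcal R\|\le C\delta^{100}$. So for small $\delta$ the right side of (\ref{eq5_2}) is a contraction of the closed ball of radius $\delta^{99}$ in $L^2(\Omega',\R^3)$. Its fixed point gives a solution of (\ref{NS}) of degree $-1$ with
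\[
\|u_\nu-U\|_{H^2(\Omega')}\le C\delta^{53}.
\]
This solution is smooth, by the interior regularity theory for the Stokes system.

The family $\{u_\nu\}$ is uniformly bounded, since $U$ is. Also $\nu\|\nabla u_\nu\|^2\le C\nu\delta^{-2}\to0$. The weak convergence in (\ref{eq1_1}), and (\ref{eq1_2}), follow from Lemma \ref{lem3_3} (iv). For $\lambda=1$ this is Theorem \ref{thm1}. For $\lambda=0$, the tangential part of $u_\nu$ solves the two dimensional equations by (\ref{eq2_3}), and Theorem \ref{thm2} is proved.
\qed

\section{Appendix}\label{sec6}

We include a proof of the following classical fact.

\begin{lem}\label{lemA}
Let $\mathcal C$ be a smooth $3\times3$ matrix and $g$ a smooth vector, defined near the origin of the $(s,n)$ plane. Prescribe smooth values of $Y_1,Y_2$ on $\{s=0\}$ and of $Y_3$ on $\{n=0\}$. Then
\[
(\partial_sY_1,\partial_sY_2,\partial_nY_3)=\mathcal CY+g
\]
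has a smooth solution near the origin with these values.
\end{lem}

\begin{proof}
Integrate the first two equations in $s$ and the third in $n$. On the square $\{|s|,|n|\le r\}$ the problem becomes $Y=Y^0+\mathcal TY$, with $Y^0$ smooth. Let $\|Y\|_{C^m}$ be the largest supremum of a derivative of order at most $m$ of a component of $Y$. A derivative in the variable of integration removes the integral. So Leibniz's rule gives
\[
\|\mathcal TY\|_{C^m}\le C_0r\|Y\|_{C^m}+C_m\|Y\|_{C^{m-1}},
\]
where $C_0$ does not depend on $m$, and the last term is absent for $m=0$. Take $C_0r\le1/2$. By induction on $m$, $\|\mathcal T^jY^0\|_{C^m}\le C'_m(1+j)^m2^{-j}$. Thus $Y=\sum_j\mathcal T^jY^0$ converges in every $C^m$ and solves the problem.
\end{proof}

\end{document}
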